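\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\rm d}}
\def\div{\operatorname{div}}
\def\Lip{\operatorname{Lip}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\mT{{\mathbb T}}
\def\sA{{\mathscr A}}
\def\sC{{\mathscr C}}
\def\sD{{\mathscr D}}
\def\sL{{\mathscr L}}
\def\sQ{{\mathscr Q}}
\def\<{\langle}
\def\>{\rangle}
\def\ls{\lesssim}
\def\lk{\preccurlyeq}
\allowdisplaybreaks

\begin{document}

\title[Averaging without slow noise]{Averaging without noise in the slow equation: selection of solutions and the H\"older threshold $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

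\begin{abstract}
We consider an ordinary differential equation coupled to a fast diffusion, with coefficients that are $\alpha$-H\"older continuous in the slow variable. The averaged equation may then have many solutions. We prove that for $\alpha>1/3$ the slow motion chooses among them exactly as Hasselmann's small-noise diffusion does: the distance between their laws on path space tends to zero at a polynomial rate. No uniqueness or stability is assumed. At fixed times we obtain every order below $(3\alpha-1)/(2+2\alpha)$. A counterexample shows that for $\alpha=1/3$ the two processes can select different solutions, so the threshold is exact.
\end{abstract}

\maketitle

\section{Introduction}

We study the slow-fast system on $\mT^{d_1}\times\mR^{d_2}$ given by
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\dif X^\eps_t=\eps^{-1}b(X^\eps_t,Y^\eps_t)\dif t+\eps^{-1/2}\sigma(X^\eps_t)\dif W_t,&&X^\eps_0=x,\\
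&\dif Y^\eps_t=F(t,X^\eps_t,Y^\eps_t)\dif t,&&Y^\eps_0=y.
\end{aligned}\right.
\end{equation}
Here $\mT=\mR/2\pi\mathbb Z$, $W$ is a $d_1$-dimensional Brownian motion, $\eps>0$ is small, and $b,F$ are only $\alpha$-H\"older continuous in $y$. Randomness reaches the slow variable only through the fast one, as in models of climate forced by weather, or of a particle carried by a rapidly fluctuating flow.

Let $\mu^y$ be the invariant probability measure of the frozen generator
$$
\sL_0:=a(x):\nabla_x^2+b(x,y)\cdot\nabla_x,\qquad a:=\sigma\sigma^*/2.
$$
For regular coefficients, the averaging principle \cite{Kh} says that $Y^\eps$ converges to the solution of
\begin{equation}\label{ode}
\dif\bar Y_t=\bar F(t,\bar Y_t)\dif t,\qquad \bar F(t,y):=\int F(t,x,y)\mu^y(\dif x).
\end{equation}
Hasselmann \cite{Ha} proposed to retain the fluctuations by using the diffusion
\begin{equation}\label{has}
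\dif Z^\eps_t=\bar F(t,Z^\eps_t)\dif t+\sqrt\eps\,\Sigma^{1/2}(t,Z^\eps_t)\dif B_t,\qquad Z_0^\eps=y,
\end{equation}
where $B$ is a Brownian motion and $\Sigma$ is the Green--Kubo matrix \eqref{gk}. This approximation was justified by Kifer \cite{Ki1,Ki2} and by Bakhtin and Kifer \cite{BK}. These results require differentiability in $y$ and use the stability of \eqref{ode}.

For H\"older coefficients, R\"ockner, Sun and Xie \cite{RSX} proved the averaging principle, with rates, when a non-degenerate noise is added to the slow equation. Later work treats normal deviations \cite{RX}, estimates uniform in time \cite{XZ}, and degenerate noise with more regular coefficients \cite{Qi}. The slow noise in \cite{RSX} makes the limit equation well posed, and it is remarked there that well-posedness may be lost without it. Indeed, \eqref{ode} may have a continuum of solutions from one point. Averaging then tells us only that the limit points of $Y^\eps$ are carried by these solutions. It does not say which of them occur, or with what probabilities.

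For \eqref{has}, the same question is the zero-noise problem. It was solved for isolated singular points on the line by Bafico and Baldi \cite{BB}; see \cite{KP,PP} for some multidimensional fields and for other noises. For general H\"older fields the zero-noise limit need not exist \cite{GGS}. A general theorem therefore cannot name a limit for $Y^\eps$. It can, however, assert that \eqref{sys} and \eqref{has} always behave alike.

We prove that they do exactly when $\alpha>1/3$. {\bf Theorem \ref{main1}} bounds the weak error between $Y^\eps_T$ and $Z^\eps_T$, and {\bf Theorem \ref{main2}} shows that the two processes have the same limit laws on path space. Thus the fast variable itself supplies the regularizing noise, and the selected solutions depend only on $\bar F$ and $\Sigma$. {\bf Theorem \ref{main3}} gives a system with $\alpha=1/3$ for which this is false. The exponent $1/3$ is also the threshold found by Chaudru de Raynal \cite{Ch} for weak uniqueness of systems like \eqref{sys} at fixed $\eps$, under a rank condition on $\nabla_xF$. Our results concern the limit $\eps\to0$, and use neither that condition nor uniqueness.

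Here is the idea of the proof. Put
\begin{equation}\label{scales}
\ell_*:=\eps^{1/(1+\alpha)},\qquad \tau_*:=\ell_*^2/\eps=\ell_*^{1-\alpha},\qquad \delta:=\eps/\ell_*=\ell_*^\alpha .
\end{equation}
At length $\ell_*$ and time $\tau_*$, the noise in \eqref{has} and the increments of $\bar F$ are equally strong. Distances may double in time $\tau_*$, so Gronwall's inequality would lose a factor $e^{C/\tau_*}$. We first show that the weak error over one step of length $\tau_*$ is essentially $\delta$, times the local oscillation of the test function. This uses correctors from the Poisson equation, as in \cite{PSV,PV}, mollified in $y$ as in \cite{RSX}. The mollification errors are too large to be bounded in absolute value. We control them through the regularity in $y$ of the law of $(X^\eps_t,Y^\eps_t)$, which we obtain by combining a commutator estimate in the manner of \cite{CET} with a hypocoercive functional in the manner of \cite{DMS}.

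Adding the $1/\tau_*$ errors would give $\delta/\tau_*$, which is small only for $\alpha>1/2$. The second part of the proof shows that the local oscillations of a bounded solution of the backward equation of \eqref{has} are essentially square summable along $Y^\eps$. The total error is then about $\delta/\sqrt{\tau_*}$, which is small precisely for $\alpha>1/3$. The counterexample rests on the ratchet effect known in physics \cite{Re}: a skewed noise produces a net current in a periodic force field of mean zero.

Section 2 contains the statements. Section 3 treats the Poisson equation and the regularity of the law. Theorems \ref{main1} and \ref{main2} are proved in Section 4, and Theorem \ref{main3} in Section 5.

We use the following notation. The symbol $\nabla$ without subscript refers to $y$, and $[g]_\alpha$ is the $\alpha$-H\"older seminorm of $g$ in $y$, uniformly in the other variables. Fix a smooth radially non-increasing function $\chi$ on $\mR^{d_2}$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Frequencies $\lambda$ range over $\eps^{-1}2^{\mathbb Z}$. Let $S_\lambda$ be the Fourier multiplier $\chi(\xi/\lambda)$ in $y$, and set
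$$
\Delta_\lambda:=S_\lambda-S_{\lambda/2},\qquad S:=S_{1/\eps}.
$$
We write $A\ls B$ for $A\le CB$. For $0<\alpha<1$,
$$
\|\Delta_\lambda g\|_\infty+\|g-S_\lambda g\|_\infty+\lambda^{-1}\|\nabla S_\lambda g\|_\infty\ls\lambda^{-\alpha}[g]_\alpha .
$$

\section{Assumptions and main results}

The first two assumptions concern the coefficients.

\medskip
\noindent{\bf (H$\sigma$):} $\sigma\in C^2(\mT^{d_1})$, and $a(x)$ is positive definite for every $x$.

\medskip
\noindent{\bf (H$_\alpha$):} $b$ and $F$ are bounded and continuous, and $[b]_\alpha+[F]_\alpha<\infty$. They are H\"older continuous in $x$ with some positive exponent, uniformly in $(t,y)$. The difference $F(t,x,y)-F(t,x',y)$ has a bounded continuous derivative in $t$.

\medskip
Put $\tilde F:=F-\bar F$. Let $\Phi$ solve $\sL_0\Phi=-\tilde F$ with $\int\Phi\,\dif\mu^y=0$ (see Lemma \ref{poisson}), and define
\begin{equation}\label{gk}
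\Sigma(t,y):=\int\big(\tilde F\otimes\Phi+\Phi\otimes\tilde F\big)(t,x,y)\,\mu^y(\dif x).
\end{equation}

\noindent{\bf (H$\Sigma$):} $\Sigma(t,y)$ is positive definite, uniformly in $(t,y)$.

\medskip
Since $\xi\cdot\Sigma\xi=\int|\sigma^*\nabla_x(\xi\cdot\Phi)|^2\dif\mu^y$, this quantity vanishes only if $\xi\cdot F(t,\cdot,y)$ is constant. So {\bf (H$\Sigma$)} is a uniform version of the requirement that the fast variable affect every direction of the slow velocity. It allows $d_1=1$ with any $d_2$, and $F$ may be independent of $x$ on open subsets of the torus.

Under these assumptions \eqref{sys} has weak solutions, and \eqref{has} is weakly well posed \cite{SV}. Our statements hold for \emph{every} weak solution of \eqref{sys}.

\subsection{Convergence for $\alpha>1/3$}
Set
$$
\nu:=\frac{3\alpha-1}{2(1+\alpha)},\qquad\text{so that}\qquad \delta/\sqrt{\tau_*}=\eps^\nu .
$$

\begin{theorem}\label{main1}
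Assume {\bf (H$\sigma$)}, {\bf (H$_\alpha$)} and {\bf (H$\Sigma$)} with $1/3<\alpha<1$, and let $\eta>0$. For all $\eps\in(0,1)$, $T>0$ and bounded Lipschitz $\varphi$,
\begin{equation}\label{rate}
\big|\mE\varphi(Y^\eps_T)-\mE\varphi(Z^\eps_T)\big|\le C(1+\sqrt T)\,\eps^{\nu-\eta}\|\varphi\|_\infty+C\eps^{1/(1+\alpha)}\Lip(\varphi).
\end{equation}
The constant $C$ depends only on $\eta,\alpha,d_1,d_2,\sigma$ and the bounds in the assumptions.
\end{theorem}

\begin{theorem}[Selection principle]\label{main2}
Under the same assumptions, let $T>0$ and $0<2\nu'<\min\{\nu,\frac{1-\alpha}{1+\alpha}\}$. For every bounded Lipschitz functional $\Lambda$ on $C([0,T];\mR^{d_2})$ and all $\eps\in(0,1)$,
\begin{equation}\label{path}
\big|\mE\Lambda(Y^\eps)-\mE\Lambda(Z^\eps)\big|\le C_{T,\nu'}\,\eps^{\nu'}\big(\|\Lambda\|_\infty+\Lip(\Lambda)\big).
\end{equation}
In particular, along any sequence $\eps_k\to0$, the process $Y^{\eps_k}$ converges in law if and only if $Z^{\eps_k}$ does, and the limits coincide.
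\end{theorem}

\begin{remark}
{\bf (1) [Universality].} Two systems with the same $\bar F$ and $\Sigma$ select the same solutions of \eqref{ode}, with the same probabilities. For example, one may take $F=f(x)+v(t,y)$, where $v$ is any bounded continuous velocity field with $[v]_\alpha<\infty$.

\smallskip
\noindent{\bf (2) [Explicit limits].} Results on zero-noise limits now become averaging theorems. Let $d_1=d_2=1$, $b=0$, $\sigma=1$ and $F=\cos x+v(y)$, where $v(y)=\pm c_\pm(|y|\wedge1)^\alpha$ for $\pm y\ge0$ and $c_\pm>0$. By \cite{BB}, the process $Y^\eps$ started at $0$ converges in law to a mixture of the two extremal solutions, with weights proportional to $c_\pm^{1/(1+\alpha)}$.

\smallskip
\noindent{\bf (3) [Scope].} The slow variable feeds back into the fast one through $b$. Unlike \cite{RSX}, we take a compact fast state space and $\sigma$ independent of $y$, and the proof uses both restrictions. We do not claim that the exponent in \eqref{path} is optimal.
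\end{remark}

\subsection{Failure for $\alpha\le1/3$}
Consider the case
\begin{equation}\label{ex}
d_1=d_2=1,\quad b=0,\quad\sigma=\sqrt2,\quad F=\cos x+\cos2x+v(t,y),\quad Y^\eps_0=0 .
\end{equation}
Here $\bar F=v$ and $\Sigma=5/4$. The noise in \eqref{has} is additive, so the choice of stochastic integral plays no role. If $v$ is odd in $y$, then $Z^\eps$ and $-Z^\eps$ have the same law.

\begin{theorem}\label{main3}
{\rm (i)} For every $\eta>0$ there are a bounded function $v$, odd in $y$ and smooth in $t$, with $[v]_{1/3}<\infty$, and a sequence $\eps_k\to0$, such that
$$
\mP\big(Y^{\eps_k}_3\ge1/2\big)\ge1-\eta,\qquad\text{whereas}\qquad\mP\big(Z^{\eps_k}_3>0\big)\le1/2 .
$$
Hence the selection principle fails for every $\alpha\le1/3$.

{\rm (ii)} For $1/3<\alpha<1$, Theorem \ref{main1}, with its constant uniform in $T$ and in the coefficients, is false if $\nu$ is replaced by a larger number.
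\end{theorem}

\section{Poisson equation and regularity of the law}

In Sections 3 and 4 the assumptions of Theorem \ref{main1} are in force, and we drop the superscript $\eps$. We fix $\kappa>0$, small in terms of $\alpha$ and $d_2$, and then take $\eps$ sufficiently small. The notation
$$
A\lk B\qquad\text{means}\qquad A\le C_\kappa\,\eps^{-C\kappa}B,
$$
where the constant in the exponent depends only on $d_2$. Multiplicative constants may depend on $\kappa$, but never on $\eps$, the starting point or the chosen solution.

A \emph{solution started at $(s,x,y)$} is a weak solution of \eqref{sys} on $[s,\infty)$ with $(X_s,Y_s)=(x,y)$. Its conditional law given the past up to time $t$ is almost surely that of a solution started at $(t,X_t,Y_t)$; see \cite[Chapter 6]{SV}. All our estimates can therefore be applied conditionally.

Let $p_t$ be the law of $(X_t,Y_t)$, and put
$$
\omega_\lambda:=\min\{\eps\lambda^2,\eps^{-1}\},\qquad\gamma_\lambda:=\lambda^{1-\alpha}/\omega_\lambda\ge\eps^\alpha .
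$$
The fast motion damps frequency $\lambda$ at rate $\omega_\lambda$, and the roughness of the coefficients feeds it at rate $\lambda^{1-\alpha}$. The aim of this section is the resulting bound.

\begin{theorem}\label{reg}
For a solution started at time $s$, $\lambda\ge\eps^{-\kappa/2}/\ell_*$ and $t\ge s+\eps^{-\kappa}/\omega_\lambda$,
$$
\|\Delta_\lambda p_t\|_{L^1(\mT^{d_1}\times\mR^{d_2})}\lk\gamma_\lambda .
$$
\end{theorem}

\subsection{Poisson equation with a parameter}
Let $\sC$ be the class of bounded continuous $g(t,x,y)$ that are uniformly H\"older in $x$, satisfy $[g]_\alpha<\infty$, and have a bounded continuous derivative $\p_tg$. Call $g$ \emph{centered} if $\int g\,\dif\mu^y=0$ for all $(t,y)$. With $\beta:=b-\div_xa$, the adjoint of $\sL_0$ is $\sL_0^*q=\div_x(a\nabla_xq-\beta q)$.

\begin{lemma}\label{poisson}
We have $\mu^y(\dif x)=m(x,y)\dif x$, where $m$, $1/m$ and $\nabla_xm$ are bounded and $[m]_\alpha<\infty$. For centered $g\in\sC$, the equation $\sL_0G=-g$ has a unique centered solution. It belongs to $\sC$, has two bounded continuous derivatives in $x$, and satisfies $[\nabla_xG]_\alpha+[a:\nabla_x^2G]_\alpha<\infty$. Moreover,
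\begin{equation}\label{moll}
\sL_0(S_\lambda-1)G=(S_\lambda-1)(a:\nabla_x^2G)+b\cdot(S_\lambda-1)\nabla_xG=O(\lambda^{-\alpha}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $k>\max\{d_1,2\}$. For fixed $y$ we use classical elliptic theory \cite{GT}. By the strong maximum principle and the Fredholm alternative, there is a unique positive invariant density $m$, and $\sL_0$ is an isomorphism between the centered subspaces of $W^{2,k}$ and $L^k$. Likewise $\sL_0^*$ is an isomorphism between the mean-zero subspaces of $W^{1,k}$ and $W^{-1,k}$. Drifts with a given H\"older bound form a compact subset of $C(\mT^{d_1})$, so all bounds are uniform in $y$. Schauder estimates give uniform H\"older bounds in $x$ for $\nabla_xm$ and $\nabla_x^2G$.

Let a prime denote evaluation at $y'$ in place of $y$. Then
$$
\sL_0^*(m-m')=\div_x\big((b-b')m'\big),\qquad\sL_0(G-G')=g'-g+(b'-b)\cdot\nabla_xG'.
$$
The first equation gives $[m]_\alpha<\infty$, hence $\int(G-G')\dif\mu^y=O(|y-y'|^\alpha)$. The second then gives $G-G'=O(|y-y'|^\alpha)$ in $W^{2,k}\subset C^1$. The bound on $a:\nabla_x^2G=-g-b\cdot\nabla_xG$ follows. Since $\sL_0$ does not depend on $t$, the derivative $\p_tG$ solves the equation with source $\p_tg$. Finally, \eqref{moll} holds because $a$ does not depend on $y$.
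\end{proof}

In particular, $[\bar F]_\alpha<\infty$ and $\tilde F,\Phi,\Sigma\in\sC$. Let $\theta_t=\theta^{s,y}_t$ be the unique solution of the mollified equation
$$
\dot\theta_t=S\bar F(t,\theta_t),\qquad\theta_s=y .
$$

\begin{lemma}\label{conc}
Let $\eps\le\ell\le\ell_*$ and $\tau=\ell^2/\eps$. For a solution started at $(s,x,y)$ and all $R>0$,
$$
\mP\Big(\sup_{s\le t\le s+\tau}|Y_t-\theta^{s,y}_t|>R\ell\Big)\ls e^{-cR^2}.
$$
The same holds for $Z$ started at $(s,y)$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\eps S\Phi$. By \eqref{moll} and the bound $\eps|(\p_t+F\cdot\nabla)S\Phi|\ls\eps^\alpha$,
$$
\int_s^t\tilde F(r,X_r,Y_r)\dif r=M_t+O(\eps+\tau\eps^\alpha),\qquad s\le t\le s+\tau,
$$
where $M$ is a continuous martingale with quadratic variation $O(\eps\tau)=O(\ell^2)$. Note that $\tau\ell^\alpha\le\ell$. Hence $U:=\sup|Y_t-\theta_t|$ satisfies
$$
U\ls\ell+\sup|M_t|+\ell^{1-\alpha}U^\alpha .
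$$
Young's inequality gives $U\ls\ell+\sup|M_t|$, and the exponential martingale inequality yields the claim. For $Z$, take $M$ to be its martingale part.
\end{proof}

\subsection{Energy estimate at one frequency}
In this subsection, $\|\cdot\|$ and $\<\cdot,\cdot\>$ refer to $L^2(\dif x\dif y)$.

Let $t\ge s+\eps$. By Girsanov's theorem, the drift of $X$ on $[t-\eps,t]$ can be removed with a density whose positive and negative moments are bounded uniformly in $\eps$. Without drift, $X_t$ has a uniformly bounded density. Thus $|\mE g(X_t)|\ls\|g\|_{L^2(\dif x)}$, and the density of $X_t$ is bounded in $L^2$. By Minkowski's inequality,
\begin{equation}\label{crude}
\|S_\lambda p_t\|+\|\Delta_\lambda p_t\|\ls\lambda^{d_2/2},\qquad t\ge s+\eps .
\end{equation}

\begin{lemma}\label{energy}
For $\lambda\ge1/\ell_*$ and $t\ge t_0\ge s+\eps$,
$$
\|\Delta_\lambda p_t\|^2\ls e^{-c\omega_\lambda(t-t_0)}\|\Delta_\lambda p_{t_0}\|^2+\gamma_\lambda^2\,\omega_\lambda\int_{t_0}^te^{-c\omega_\lambda(t-r)}\|S_\lambda p_r\|^2\dif r .
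$$
\end{lemma}

\begin{proof}
Write $q=\Delta_\lambda p_t$, $n=\|S_\lambda p_t\|$, $\omega=\omega_\lambda$, and $g_\lambda=S_\lambda g$ for a coefficient $g$.

\smallskip
\noindent{\bf Step 1} (Commutators). Let $k^\lambda(y)=\lambda^{d_2}(1+\lambda|y|)^{-d_2-1}$. Take a probability density $\phi$ with spectrum in the unit ball, and let $\phi^\lambda=\lambda^{d_2}\phi(\lambda\,\cdot)$. Then $k^\lambda\ls k^\lambda*\phi^\lambda$ and $\phi^\lambda*p_t=\phi^\lambda*S_\lambda p_t$. Since $p_t\ge0$, this gives $\|k^\lambda*p_t\|\ls n$. The kernel of $\Delta_\lambda$ is a rescaled Schwartz function, so pointwise
$$
|q|\ls k^\lambda*p_t,\qquad|\Delta_\lambda(gp_t)-gq|\ls\lambda^{-\alpha}[g]_\alpha\,k^\lambda*p_t .
$$
Thus $\|q\|\ls n$. Applying $\Delta_\lambda$ to the Fokker--Planck equation gives
\begin{equation}\label{fp}
\p_tq+\div_y(F_\lambda q+e_1)=\eps^{-1}\div_x(a\nabla_xq-\beta q-e_2),
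\end{equation}
where $\|e_1\|+\|e_2\|\ls\lambda^{-\alpha}n$. By \eqref{crude} and Bernstein's inequality, this is a uniformly parabolic equation in $x$ with source in $L^\infty_tL^2_yH^{-1}_x$. As $a\in C^2$, its solution $q\in L^\infty_tL^2$ is the variational one. This justifies the computations below.

\smallskip
\noindent{\bf Step 2} (Dissipation in $x$). For small $\eps$, the function $m_\lambda$ is bounded above and below, and $\int m_\lambda\dif x=1$. Put
$$
f:=q/m_\lambda,\qquad\rho:=\int q\,\dif x,\qquad\sD:=\|\nabla_xf\| .
$$
Poincar\'e's inequality gives $\|q-m_\lambda\rho\|\ls\sD$. Consequently,
\begin{equation}\label{poin}
\|q\|\ls\|\rho\|+\sD,\qquad\Big\|\int gq\,\dif x\Big\|\ls\sD+\lambda^{-\alpha}\|q\|,
\end{equation}
whenever $g$ is within $O(\lambda^{-\alpha})$ of a bounded centered function.

Test \eqref{fp} with $f$. Integration by parts gives $|\<F_\lambda q,\nabla f\>|\ls\lambda^{1-\alpha}\|q\|^2$, and Bernstein's inequality gives $\|\nabla f\|\ls\lambda\|q\|$. Moreover,
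$$
a\nabla_xq-\beta q=m_\lambda a\nabla_xf+f\,S_\lambda(a\nabla_xm-\beta m)+O(\lambda^{-\alpha}|f|).
$$
The field $S_\lambda(a\nabla_xm-\beta m)$ is divergence free in $x$, so the middle term is orthogonal to $\nabla_xf$. By Young's inequality,
\begin{equation}\label{en1}
\frac{\dif}{\dif t}\<q,f\>\le-c\eps^{-1}\sD^2+C\lambda^{1-\alpha}n\|q\|+C\eps^{-1}\lambda^{-2\alpha}n^2 .
\end{equation}

\smallskip
\noindent{\bf Step 3} (Dissipation in $y$). Let $I:=\<q,\Phi_\lambda\cdot\nabla\rho\>$, so that $|I|\ls\lambda\|q\|^2$. By \eqref{fp},
\begin{align*}
\frac{\dif I}{\dif t}&=\<F_\lambda q+e_1,\nabla(\Phi_\lambda\cdot\nabla\rho)\>\\
&\quad+\eps^{-1}\Big(\<q,\sL_0\Phi_\lambda\cdot\nabla\rho\>+\<e_2,\nabla_x(\Phi_\lambda\cdot\nabla\rho)\>\Big)\\
&\quad+\<q,\p_t\Phi_\lambda\cdot\nabla\rho+\Phi_\lambda\cdot\nabla\p_t\rho\>=:I_1+I_2+I_3 .
\end{align*}
Set $E:=(\sD+\lambda^{-\alpha}n)\|q\|$. From \eqref{moll} and \eqref{poin} we get $|I_2|\ls\eps^{-1}\lambda E$. Integrating \eqref{fp} in $x$ shows that $\|\nabla\p_t\rho\|\ls\lambda^2(\|q\|+\lambda^{-\alpha}n)$. The norm of $\int\Phi_\lambda q\,\dif x$ is bounded both by \eqref{poin} and by $C\|q\|$. Hence $|I_3|\ls\lambda^2E$.

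In $I_1$, we may drop $e_1$ and the derivative of $\Phi_\lambda$, and replace $q$ by $m_\lambda\rho$, at a cost $O(\lambda^2E)$. The symmetric part of $\int m_\lambda F_\lambda\otimes\Phi_\lambda\,\dif x$ is $\Sigma_\lambda/2+O(\lambda^{-\alpha})$. Another integration by parts gives
$$
I_1=-\frac12\int\nabla\rho\cdot\Sigma_\lambda\nabla\rho\,\dif y+O(\lambda^2E).
$$
Since $\|\nabla\rho\|\ge\lambda\|\rho\|/2$, assumption {\bf (H$\Sigma$)} yields
\begin{equation}\label{en2}
\frac{\dif I}{\dif t}\le-c\lambda^2\|\rho\|^2+C\lambda(\lambda+\eps^{-1})E .
\end{equation}

\smallskip
\noindent{\bf Step 4} (Combination). The definition of $\omega$ gives
$$
\omega\le\lambda,\qquad\omega\lambda^{-1}(\lambda+\eps^{-1})\le2\sqrt{\omega/\eps}\le2\lambda .
$$
For a small constant $c_1>0$, the quantity $H:=\<q,f\>+c_1\omega\lambda^{-2}I$ is therefore comparable to $\|q\|^2$. By \eqref{en1} and \eqref{en2},
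\begin{align*}
\frac{\dif H}{\dif t}&\le-c\eps^{-1}\sD^2-cc_1\omega\|\rho\|^2+Cc_1\sqrt{\omega/\eps}\,\sD\|q\|\\
&\quad+C\lambda^{1-\alpha}n\|q\|+C\eps^{-1}\lambda^{-2\alpha}n^2 .
\end{align*}
By \eqref{poin} and $\omega\le1/\eps$, the first three terms add up to at most $-c'\omega\|q\|^2$ if $c_1$ is small. Young's inequality and $\omega\le\eps\lambda^2$ now give $\dif H/\dif t\le-c\omega H+C\omega\gamma_\lambda^2n^2$. The lemma follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
By conditioning, we may assume that $t=s+h$ with $h=\eps^{-\kappa}/\omega_\lambda$. Since $\|\Delta_\lambda p_t\|_{L^1}\ls1$, we may also assume that $\gamma_\lambda\le c_0$ for a small constant $c_0$. In particular, $\lambda$ is bounded by a power of $1/\eps$. Put $l:=\max\{1/\lambda,\eps\}$. We claim that
\begin{equation}\label{boot}
\|S_\lambda p_r\|^2\ls l^{-d_2},\qquad r\ge s+h/2 .
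\end{equation}

For $\lambda\le1/\eps$ this is \eqref{crude}. For $\lambda>1/\eps$, write $S_\lambda=S+\sum_{1/\eps<\lambda'\le\lambda}\Delta_{\lambda'}$. The summands are almost orthogonal, and in this range
$$
\omega_{\lambda'}=1/\eps,\qquad\|S_{\lambda'}p_r\|\le\|S_\lambda p_r\|,\qquad\sum_{\lambda'}\gamma_{\lambda'}^2\ls c_0^2 .
$$
Lemma \ref{energy} with $t_0=s+\eps$, together with \eqref{crude}, gives
$$
\|S_\lambda p_r\|^2\ls\eps^{-d_2}+\lambda^{d_2}e^{-c(r-t_0)/\eps}+\frac{c_0^2}{\eps}\int_{t_0}^re^{-c(r-r')/\eps}\|S_\lambda p_{r'}\|^2\dif r' .
$$
For small $c_0$, Gronwall's inequality yields $\|S_\lambda p_r\|^2\ls\eps^{-d_2}+\lambda^{d_2}e^{-c(r-t_0)/(2\eps)}$. Since $h/\eps=\eps^{-\kappa}$, this proves \eqref{boot}.

Now Lemma \ref{energy} with $t_0=s+h/2$ gives $\|\Delta_\lambda p_t\|\ls\gamma_\lambda l^{-d_2/2}$. By the Cauchy--Schwarz inequality, the $L^1$ norm of $\Delta_\lambda p_t$ over $\{|y-\theta_t|\le\eps^{-\kappa}l\}$ is $\lk\gamma_\lambda$. Over the complement it is smaller than any power of $\eps$. This follows from Lemma \ref{conc} with $\ell=\eps^{-\kappa/2}l\le\ell_*$ and the rapid decay of the kernel of $\Delta_\lambda$.
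\end{proof}

\section{Weak convergence for $\alpha>1/3$}

The space-time generators of $(X,Y)$ and $Z$ are
$$
\sL:=\p_t+F\cdot\nabla+\eps^{-1}\sL_0,\qquad\sA:=\p_t+\bar F\cdot\nabla+\tfrac\eps2\Sigma:\nabla^2 .
$$

\subsection{The error over one step}
Throughout this subsection, $\eps^\kappa\ell_*\le\ell\le\ell_*$, $\tau=\ell^2/\eps$, and $(X,Y)$ is a solution started at $(s,x,y)$. For functions $g(t,x,y)$ with $g=\sum_\lambda\Delta_\lambda g$, define
$$
\|g\|_\circ:=\sup_\lambda\frac{\lambda^\alpha\|\Delta_\lambda g\|_\infty}{\min\{1,\eps\lambda\}} .
$$
For bounded $h$, Bernstein's inequality gives
\begin{equation}\label{circ}
\begin{gathered}
\|(1-S)h\|_\circ+\|\eps\nabla Sh\|_\circ+\|\eps^2\nabla^2Sh\|_\circ\ls[h]_\alpha,\\
\|(1-S)h\|_\circ\ls\eps[\nabla h]_\alpha .
\end{gathered}
\end{equation}
A function with $\|g\|_\circ\le1$ can have size $\eps^\alpha$. The next lemma shows that its mean along the process is essentially at most $\delta^2$.

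\begin{lemma}\label{osc}
Suppose that $|f|\le1$ and $|f(t,x,z)-f(t,x,z')|\le|z-z'|^\alpha+|z-z'|/\ell$. Then
$$
\int_s^{s+\tau}\big|\mE(fg)(t,X_t,Y_t)\big|\dif t\lk\tau\delta^2\|g\|_\circ .
$$
\end{lemma}

\begin{proof}
Let $\|g\|_\circ=1$ and $\lambda_0=\eps^{-\kappa}/\ell_*$. The blocks of $g$ with $\lambda\le\lambda_0$ have total size $O(\eps\lambda_0^{1-\alpha})\lk\delta^2$. For the other blocks,
$$
\sum_{\lambda>\lambda_0}|(f-S_{\lambda/8}f)\Delta_\lambda g|\ls\sum_{\lambda>\lambda_0}\Big(\lambda^{-2\alpha}+\lambda^{-\alpha}\frac\eps\ell\Big)\lk\delta^2 .
$$
The product $S_{\lambda/8}f\,\Delta_\lambda g$ has spectrum in $\{\lambda/4\le|\xi|\le4\lambda\}$. Its integral against $p_t$ thus involves only the blocks $\Delta_{\lambda'}p_t$ with $\lambda/4\le\lambda'\le4\lambda$. Theorem \ref{reg} applies to them after a time $C\eps^{-\kappa}/\omega_\lambda$, and
$$
1/\omega_\lambda=\gamma_\lambda\lambda^{\alpha-1}\le\gamma_\lambda\tau_*\lk\gamma_\lambda\tau .
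$$
These products therefore contribute
$$
\lk\tau\sum_{\lambda>\lambda_0}\lambda^{-\alpha}\min\{1,\eps\lambda\}\min\{1,\gamma_\lambda\}.
$$
For $\lambda\le1/\eps$ the summand is at most $\lambda^{-2\alpha}$, and the sum is $O(\delta^2)$. For $\lambda>1/\eps$ the summand is at most
$$
\lambda^{-\alpha}(\eps\lambda^{1-\alpha})^{2\alpha/(1+\alpha)}=\delta^2\lambda^{-\alpha(3\alpha-1)/(1+\alpha)} .
$$
Since $\alpha>1/3$, this sum is also $O(\delta^2)$.
\end{proof}

Let $V_t:=\dot\theta^{s,y}_t$ and $D:=\p_t+V_t\cdot\nabla$. The operator $D$ commutes with $S$ and $\nabla$. For $w\in C^{1,2}([s,s+\tau]\times\mR^{d_2})$, set
$$
\|w\|_\ell:=\sum_{i=0}^2\ell^i\|\nabla^iw\|_\infty+\ell^{2+\alpha}[\nabla^2w]_\alpha+\tau\|Dw\|_\infty+\tau\ell^\alpha[Dw]_\alpha .
$$

\begin{proposition}\label{cons}
For $s\le t\le s+\tau$,
$$
\Big|\mE w(t,Y_t)-w(s,y)-\mE\int_s^t\sA w(r,Y_r)\dif r\Big|\lk\delta\|w\|_\ell .
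$$
\end{proposition}

\begin{proof}
Let $\|w\|_\ell=1$. By Lemma \ref{poisson}, there is a centered matrix $\Psi\in\sC$ with
$$
\sL_0\Psi=-\tfrac12\big(\tilde F\otimes\Phi+\Phi\otimes\tilde F-\Sigma\big).
$$
Write $g_S=Sg$ and define
$$
U:=w+\eps\Phi_S\cdot\nabla w_S+\eps^2\Psi_S:\nabla^2w_S .
$$
Then $|U-w|\ls\eps/\ell\lk\delta$. Using $\p_t+F\cdot\nabla=D+(F-V)\cdot\nabla$ and the equations for $\Phi$ and $\Psi$, we find $\sL U-\sA w=\sQ_1+\sQ_2$, where
\begin{align*}
\sQ_1&=\eps\p_t\Phi_S\cdot\nabla w_S+\eps\Big[(\bar F-V)\otimes\Phi_S+\tilde F\otimes(S-1)\Phi\\
&\hspace{4cm}+\sL_0(S-1)\Psi+\eps(\p_t+F\cdot\nabla)\Psi_S\Big]:\nabla^2w_S,\\
\sQ_2&=\sL_0(S-1)\Phi\cdot\nabla w_S+\big(\eps(F\cdot\nabla)\Phi_S\big)\cdot\nabla w_S\\
&\quad+\tilde F\cdot(1-S)\nabla w+\tfrac\eps2\Sigma:(S-1)\nabla^2w+\eps^2\Psi_S:\big((F-V)\cdot\nabla\big)\nabla^2w_S\\
&\quad+\eps\Phi_S\cdot\nabla SDw+\eps^2\Psi_S:\nabla^2SDw .
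\end{align*}
At $(r,X_r,Y_r)$, the square bracket is $O(\eps^\alpha+|Y_r-\theta_r|^\alpha)$. By Lemma \ref{conc},
$$
\mE|\sQ_1(r,X_r,Y_r)|\ls\eps/\ell+\eps\ell^{\alpha-2}\lk\delta^2/\ell .
$$

Up to constants, every term of $\sQ_2$ is a finite sum of products $fg$, with $f$ as in Lemma \ref{osc} and $\|g\|_\circ\lk1/\ell$. For the first line, include the factor $\ell\nabla w_S$ in $f$, and use \eqref{moll} and \eqref{circ}. For the other two lines, use \eqref{circ} and
$$
\eps[\nabla^2w]_\alpha+[Dw]_\alpha\ls\eps\ell^{-2-\alpha}\lk1/\ell .
$$
Thus $\int_s^t|\mE(\sQ_1+\sQ_2)|\dif r\lk\tau\delta^2/\ell\le\delta$. It\^o's formula for $U$ completes the proof.
\end{proof}

\subsection{Summation of the errors}
Let $P_{t,t'}$ be the transition operators of $Z$. Fix $s\le T$ and a Borel function $h$ with $|h|\le1$, and put
$$
u(t,y):=P_{t,T+\tau_*}h(y).
$$

We need the following interior Schauder estimate \cite{Br,Kn}. Consider a uniformly parabolic backward equation on $[0,2]\times B_2$, where $B_R$ is the ball of radius $R$. Suppose its coefficients are bounded and continuous, and are $\alpha$-H\"older in space uniformly in time. Then every classical solution $g$ satisfies
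\begin{equation}\label{sch}
\sup_{r\le1}\big(\|g(r)\|_{C^{2+\alpha}(B_1)}+\|\p_rg(r)\|_{C^\alpha(B_1)}\big)\ls\sup_{[0,2]\times B_2}|g| .
\end{equation}
The constant does not depend on the modulus of continuity in time. The function $u$ is a classical solution of $\sA u=0$ for $t<T+\tau_*$. For smooth $h$ this follows from \cite{Lo}, and \eqref{sch} extends it to Borel $h$ by the monotone class theorem.

Let $K=\log(1/\eps)$ and $J=2\lceil2/\kappa\rceil$. For $0\le j\le J+1$, set $\ell_j=K^j\eps^\kappa\ell_*$ and $\tau_j=\ell_j^2/\eps$. For small $\eps$ we have $\ell_j\le\eps^{\kappa/2}\ell_*$. For $t\le T$, define the local oscillations
$$
O_j(t,y):=\sup\big\{|u(t',y')-u(t,y)|:\ t\le t'\le t+\tau_j,\ |y'-\theta^{t,y}_{t'}|\le\ell_j\big\}.
$$
The next lemma bounds the drift of $u(t,Y_t)$ by an oscillation. It also bounds an oscillation by the mean square increment of $u(t,Y_t)$.

\begin{lemma}\label{step}
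Consider a solution started at $(t,x,y)$ with $t\le T$. For $0\le j\le J$ and $t\le t'\le t+\tau_j$,
\begin{equation}\label{drift}
|\mE u(t',Y_{t'})-u(t,y)|\lk\delta\,O_{j+1}(t,y)+\eps^2 .
\end{equation}
For $1\le j\le J$,
\begin{equation}\label{var}
O_{j-1}(t,y)^2\ls\mE|u(t+\tau_j,Y_{t+\tau_j})-u(t,y)|^2+\eps^{\kappa/2}O_{j+1}(t,y)^2+\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=\ell_j$, $\tau=\tau_j$, $\theta=\theta^{t,y}$, $\Omega=O_{j+1}(t,y)\le2$ and $\Sigma_0=\Sigma(t,y)$. Use coordinates $(r,z)$ for the point $(t+\tau r,\theta_{t+\tau r}+\ell z)$, and let $\hat Y_r$ denote the slow motion in these coordinates. Then $\tau D=\p_r$ and
$$
\tau\sA=\p_r+\hat F\cdot\nabla_z+\tfrac12\Sigma:\nabla_z^2,\qquad\hat F:=(\tau/\ell)(\bar F-V).
$$
We have $\tau\ell^{\alpha-1}=(\ell/\ell_*)^{1+\alpha}\le\eps^{\kappa/2}$, and $\tau_*^\alpha\le\eps^{\kappa/2}$ because $\kappa$ is small. So the coefficients have bounded H\"older seminorms in $z$, and
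\begin{equation}\label{near}
|\hat F|+|\Sigma-\Sigma_0|\ls\eps^{\kappa/2}(1+|z|),\qquad0\le r\le2 .
\end{equation}

Let $w:=\chi(4z/K)\,(u-u(t,y))$ for $r\in[0,1]$. Applying \eqref{sch} on balls inside $B_K$ gives $\|w\|_\ell\ls\Omega$. The function $\tau\sA w$ is bounded and vanishes for $|z|<K/4$. By Lemma \ref{conc}, $\hat Y$ leaves this ball before time $1$ with probability $O(e^{-cK^2})=O(\eps^2)$. Proposition \ref{cons} now gives \eqref{drift}.

Let $\Gamma_r$ be the semigroup of the Brownian motion with covariance $\Sigma_0$, and let $f=w(1,\cdot)$. It\^o's formula for $w$ along this Brownian motion, together with \eqref{near}, gives
$$
|w(r,z)-\Gamma_{1-r}f(z)|\ls\eps^{\kappa/2}\Omega+\eps^2,\qquad r\le1/2,\ |z|\le1 .
$$
If $g_r$ is the Gaussian kernel of $\Gamma_r$, then $\int g_{1-r}(z'-z)^2/g_1(z')\,\dif z'$ is bounded for such $(r,z)$. Hence $|\Gamma_{1-r}f(z)|^2\ls\Gamma_1(f^2)(0)$ by the Cauchy--Schwarz inequality. This region contains the cylinder defining $O_{j-1}$, so
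$$
O_{j-1}(t,y)^2\ls\Gamma_1(f^2)(0)+\eps^\kappa\Omega^2+\eps^2 .
$$

Finally, apply Proposition \ref{cons} to the function $\Gamma_{1-r}(f^2)(z)$, whose norm $\|\cdot\|_\ell$ is $O(\Omega^2)$. Using \eqref{near} and $\mE|\hat Y_r|\ls1$, we get
$$
|\mE f(\hat Y_1)^2-\Gamma_1(f^2)(0)|\ls(\eps^{-C\kappa}\delta+\eps^{\kappa/2})\Omega^2\ls\eps^{\kappa/2}\Omega^2 .
$$
Since $|f(\hat Y_1)|\le|u(t+\tau,Y_{t+\tau})-u(t,y)|$, this proves \eqref{var}.
\end{proof}

\begin{proposition}\label{global}
For a solution started at $(s,x,y)$, every $T\ge s$ and every bounded Borel $h$,
$$
\big|\mE\,P_{T,T+\tau_*}h(Y_T)-P_{s,T+\tau_*}h(y)\big|\lk(1+\sqrt{T-s})\,\eps^\nu\|h\|_\infty .
$$
\end{proposition}

\begin{proof}
Let $\|h\|_\infty\le1$. Write $u_t=u(t,Y_t)$, let $\mE_t$ be conditional expectation given the past up to $t$, and put
$$
N:=\frac{T-s}{\tau_0},\qquad A_j:=\frac1{\tau_0}\int_s^T\mE\,O_j(t,Y_t)^2\,\dif t\le4N .
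$$
Fix $1\le j\le J$ and $r\in[0,\tau_j)$, and let $t_k=s+r+k\tau_j$. Use the identity
$$
(u_{t_{k+1}}-u_{t_k})^2=u_{t_{k+1}}^2-u_{t_k}^2-2u_{t_k}(u_{t_{k+1}}-u_{t_k})
$$
and sum over the $k\ge0$ with $t_k\le T$. Since $|u|\le1$,
$$
\sum_k\mE|u_{t_{k+1}}-u_{t_k}|^2\le1+2\sum_k\mE\big|\mE_{t_k}u_{t_{k+1}}-u_{t_k}\big| .
$$
Integrating in $r$ and dividing by $\tau_0$, we obtain
$$
\frac1{\tau_0}\int_s^T\mE|u_{t+\tau_j}-u_t|^2\dif t\le K^{2j}+\frac2{\tau_0}\int_s^T\mE\big|\mE_tu_{t+\tau_j}-u_t\big|\dif t .
$$
By \eqref{drift} and Young's inequality,
$$
|\mE_tu_{t+\tau_j}-u_t|\le\eps^{\kappa/2}O_{j+1}(t,Y_t)^2+C\eps^{-C\kappa}\delta^2 .
$$
Combining these bounds with \eqref{var} gives
$$
A_{j-1}\le C\eps^{-C\kappa}(1+\delta^2N)+C\eps^{\kappa/2}A_{j+1},\qquad1\le j\le J .
$$
Apply this for $j=2,4,\dots,J$. The last remainder is $O(\eps^{\kappa J/4}N)$, and $\eps^{\kappa J/4}\le\eps\le\delta^2$. Therefore
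\begin{equation}\label{square}
A_1\lk1+\delta^2N .
\end{equation}

Now cut $[s,T]$ at the points $s+r+k\tau_0$, apply \eqref{drift} with $j=0$ on each piece, and average over $r\in[0,\tau_0)$. The first piece contributes $\lk\delta$. By the Cauchy--Schwarz inequality and \eqref{square},
$$
|\mE u_T-u(s,y)|\lk\delta+\delta\sqrt{NA_1}+\eps^2N\lk\delta+\delta\sqrt N+\delta^2N .
$$
The left side is at most $2$, so the term $\delta^2N$ can be dropped. It remains to note that $\delta\le\eps^\nu$ and $\delta\sqrt N\lk\eps^\nu\sqrt{T-s}$.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}
In both proofs it suffices to treat small $\eps$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $T'=\max\{T-\tau_*,0\}$. Conditionally on the past up to $T'$, Lemma \ref{conc} compares both $Y$ and the diffusion restarted at $(T',Y_{T'})$ with the same curve $\theta$. Hence
$$
|\mE\varphi(Y_T)-\mE P_{T',T}\varphi(Y_{T'})|\ls\ell_*\Lip(\varphi).
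$$
If $T'=0$, this is the claim. Otherwise, apply Proposition \ref{global} on $[0,T']$ with $h=\varphi$, and choose $\kappa$ so that $C\kappa\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\|\Lambda\|_\infty+\Lip(\Lambda)\le1$, $n=\lceil\eps^{-\nu'}\rceil$ and $t_i=iT/n$. For small $\eps$ we have $T/n\ge\tau_*$. Replacing $Y$ and $Z$ by their polygonal interpolations at the times $t_i$ changes the two expectations by $O(1/n+\sqrt\eps)$.

Let $\Lambda_n(y_1,\dots,y_n)$ be the value of $\Lambda$ on the polygon with vertices $y_0=y,y_1,\dots,y_n$. Let $\mE^{t,z}$ denote expectation for $Z$ started at $(t,z)$, and define
$$
\Lambda_i(y_1,\dots,y_i):=\mE^{t_i,y_i}\Lambda_n(y_1,\dots,y_i,Z_{t_{i+1}},\dots,Z_{t_n}).
$$
For fixed $y_1,\dots,y_{i-1}$, put
$$
h(z):=\mE^{t_i+\tau_*,z}\Lambda_n(y_1,\dots,y_{i-1},z,Z_{t_{i+1}},\dots,Z_{t_n}).
$$
We have $\mE^{t_i,y_i}|Z_{t_i+\tau_*}-y_i|\ls\tau_*$. By the Markov property of $Z$,
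\begin{align*}
\Lambda_i(y_1,\dots,y_i)&=P_{t_i,t_i+\tau_*}h(y_i)+O(\tau_*),\\
\Lambda_{i-1}(y_1,\dots,y_{i-1})&=P_{t_{i-1},t_i+\tau_*}h(y_{i-1})+O(\tau_*).
\end{align*}
Apply Proposition \ref{global} conditionally on the past up to $t_{i-1}$. For small $\kappa$ it gives
$$
|\mE\Lambda_i(Y_{t_1},\dots,Y_{t_i})-\mE\Lambda_{i-1}(Y_{t_1},\dots,Y_{t_{i-1}})|\ls\eps^{\nu-C\kappa}+\tau_*\ls\eps^{2\nu'} .
$$
Summing over $1\le i\le n$ proves \eqref{path}. The last assertion holds because bounded Lipschitz functionals determine convergence in law.
\end{proof}

\section{Sharpness of the threshold}

We now work with \eqref{ex} and write $f(x)=\cos x+\cos2x$. The brackets $\<\cdot\>$ denote the mean over a period. The next lemma shows that a sinusoidal field with amplitude $A$ and wavelength of order $\eps/A$ gives $Y^\eps$ a net velocity of order $A^2$.

\begin{lemma}\label{ratchet}
There is a continuous function $c:[0,1]\to[0,\infty)$ with $c(1)>0$ and the following property. Let $A\in(0,1)$, $l=\eps/A$, and let $\zeta:[0,\infty)\to[0,1]$ be smooth. Then there is a smooth function $U(t,x,y)$ with
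$$
|U-y|\ls l,\qquad|\p_yU|\ls1,\qquad|\p_xU|\ls\eps,
$$
such that
$$
\Big(\p_t+\eps^{-1}\p_x^2+\big(f(x)+A\zeta(t)\sin(y/l)\big)\p_y\Big)U=c(\zeta(t))A^2+O\big(A^3+l|\zeta'(t)|\big).
$$
All implied constants are absolute.
\end{lemma}

\begin{proof}
Let $\phi_1=\cos x+\frac14\cos2x$, so that $-\phi_1''=f$. Define periodic functions of mean zero by
$$
-\phi_2''=f\phi_1-D_2,\qquad-\phi_3''=f\phi_2-D_3,\qquad-\phi_4''=\phi_1,
$$
where
$$
D_2=\<f\phi_1\>=5/8,\qquad D_3=\<f\phi_2\>=\<f\phi_1^2\>=3/8 .
$$
Let $g(z)=\vartheta\sin z$ with $\vartheta\in[0,1]$. For a smooth $\psi(z)$ with periodic derivative, put
$$
w:=\psi+A\phi_1\psi'+A^2\phi_2\psi''+A^3(\phi_3\psi'''+\phi_4\,g\psi'').
$$
Collecting powers of $A$ gives
\begin{equation}\label{exp}
\big(\p_x^2+(Af+A^2g)\p_z\big)w=A^2(g\psi'+D_2\psi'')+A^3D_3\psi'''+O(A^4).
\end{equation}

Let $h_0$ be the multiple of $\exp(\vartheta\cos z/D_2)$ with $\<h_0\>=1$. It solves $gh_0+D_2h_0'=0$. The equation
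$$
gh_1+D_2h_1'+D_3h_0''=c
$$
is equivalent to $D_2(h_1/h_0)'=(c-D_3h_0'')/h_0$. It has a periodic solution precisely when
$$
c=c(\vartheta):=D_3\frac{\<h_0''/h_0\>}{\<1/h_0\>}=D_3\frac{\<(h_0'/h_0)^2\>}{\<1/h_0\>},
$$
and this number is positive for $\vartheta>0$. Adding a multiple of $h_0$, we arrange that $\<h_1\>=0$.

Choose $\psi(z)=\int_0^z(h_0+Ah_1)$. Then $w-z$ is periodic and smooth in $(x,z,\vartheta)$, with bounds uniform in $A$, and \eqref{exp} equals $c(\vartheta)A^3+O(A^4)$. The function $U=l\,w(x,y/l)$ with $\vartheta=\zeta(t)$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) We place a ratchet at each of a sequence of scales, and then amplify the displacement by a repelling field.

\smallskip
\noindent{\bf Step 1} (The field). Fix a large number $L$. Take $\eps_1$ small, and put
$$
\eps_{k+1}=\eps_k^9,\qquad A_k=L\eps_k^{1/4},\qquad l_k=\eps_k/A_k,\qquad R_k=\eps_k^{1/3}.
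$$
The function $s_k(y)=A_k\sin(y/l_k)$ vanishes at $0$ and satisfies $[s_k]_{1/3}\le2L^{4/3}$. Hence $[s_k\chi(\cdot/R)]_{1/3}\ls L^{4/3}$ for every $R>0$. Define
$$
v_0(y):=\sum_{k\ge1}s_k(y)\big(\chi(y/R_k)-\chi(y/R_{k+1})\big).
$$
At most two terms are non-zero at any point. So $v_0$ is bounded and odd, and $[v_0]_{1/3}<\infty$. On $[-R_k,R_k]$ it agrees with $s_k$, except where $|y|\le2R_{k+1}$. Therefore
\begin{equation}\label{close}
|v_0-s_k|\le C_LR_{k+1}^{1/3}=C_L\eps_k\qquad\text{on }[-R_k,R_k].
\end{equation}
Choose smooth $\zeta,\zeta_1$ with values in $[0,1]$ such that $\zeta=1$ on $[0,\frac12]$, $\zeta=0$ on $[1,\infty)$, $\zeta_1=0$ on $[0,1]$, and $\zeta_1=1$ on $[2,\infty)$. Set
$$
v(t,y):=\zeta(t)v_0(y)+\zeta_1(t)\operatorname{sgn}(y)(|y|\wedge1)^{1/3}.
$$

\smallskip
\noindent{\bf Step 2} (The ratchet). Let $\eps=\eps_k$ with $k$ large. Apply It\^o's formula to the function of Lemma \ref{ratchet} with $A=A_k$, and use \eqref{close}. For $t\le1$ and up to the exit of $Y^\eps$ from $(-R_k,R_k)$,
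$$
Y^\eps_t=L^2\sqrt\eps\int_0^tc(\zeta(r))\dif r+M_t+O_L(\eps^{3/4}).
$$
The stopped martingale $M$ has quadratic variation at most $C\eps$, with $C$ independent of $L$. By Doob's inequality, $\sup|M|\le L\sqrt\eps$ with probability at least $1-C/L^2$. On this event no exit occurs, because $L^2\sqrt\eps=o(R_k)$, and
$$
Y^\eps_1\ge\big(c(1)L^2/2-2L\big)\sqrt\eps .
$$

\smallskip
\noindent{\bf Step 3} (Amplification). It\^o's formula for $\eps\phi_1(X^\eps)$ shows that
$$
\sup_{1\le t\le3}\Big|\int_1^tf(X^\eps_r)\dif r\Big|\le2L\sqrt\eps
$$
with probability at least $1-C/L^2$. Take $L$ so large that $c(1)L^2/2-4L\ge1$ and $2C/L^2\le\eta$. On the intersection of the two events,
$$
Y^\eps_t\ge\sqrt\eps+\int_1^t\zeta_1(r)\operatorname{sgn}(Y^\eps_r)(|Y^\eps_r|\wedge1)^{1/3}\dif r=:G(t),\qquad1\le t\le3 .
$$
It follows that $Y^\eps$ and $G$ stay positive, and that $G'\ge(G\wedge1)^{1/3}$ on $[2,3]$. Thus $Y^\eps_3\ge(2/3)^{3/2}>1/2$. After discarding finitely many $k$, this proves the assertion about $Y^{\eps_k}$. The assertion about $Z^{\eps_k}$ follows from symmetry.

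\smallskip
(ii) Take $v(y)=\delta\sin(y/\ell_*)$, with $\delta$ and $\ell_*$ as in \eqref{scales}. Then $\|v\|_\infty\le1$ and $[v]_\alpha\le2$, so the assumptions hold uniformly in $\eps$. Lemma \ref{ratchet} with $A=\delta$ and $\zeta=1$ gives
$$
Y^\eps_T=\big(c(1)+O(\delta)\big)\delta^2T+O(\ell_*)+M_T,\qquad\mE M_T^2\ls\eps T .
$$
Let $T=L^2\eps^{-2\nu}$. Since $\delta^2=\eps^{1/2+\nu}$, we have
$$
\delta^2T=L^2\eps^{1/2-\nu},\qquad\sqrt{\eps T}=L\eps^{1/2-\nu}.
$$
For a large fixed $L$ and small $\eps$, Chebyshev's inequality gives $\mP(Y^\eps_T\ge\sqrt\eps)\ge3/4$.

Let $\varphi(y)=\max\{-1,\min\{1,y/\sqrt\eps\}\}$. Then $\mE\varphi(Y^\eps_T)\ge1/2$, whereas $\mE\varphi(Z^\eps_T)=0$ by symmetry. On the other hand, $\eps^{1/(1+\alpha)}\Lip(\varphi)\to0$, and $(1+\sqrt T)\eps^{\nu_1}\to0$ for every $\nu_1>\nu$. So \eqref{rate} cannot hold with an exponent larger than $\nu$.
\end{proof}

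\end{document}
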